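\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Eq}{\mathcal{S}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\paragraph{\textmd{\textit{#1}}}}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\title{Small perturbations for a Duffing-like evolution equation with arbitrary load and arbitrary spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a damped evolution equation of Duffing type, which models extensible beams and plates under an axial load and a small transverse force. Ghisi, Gobbino and Haraux proved that it has exactly three asymptotic regimes when the load lies between a simple first critical value and the second one.

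We remove all restrictions on the load and on the spectrum, and we allow free ends. We determine, up to multiplicative constants, the largest asymptotic distance between solutions and equilibria as a function of the size of the force. We prove that the number of asymptotic regimes is bounded for small forces if and only if the critical values below the load are finitely many and simple. If there are $n$ of them, the regimes are exactly $2n+1$, even when the load itself is critical.

We also show that the basins corresponding to an isolated critical value, of any multiplicity, are Lipschitz manifolds whose codimension is the Morse index.

\vspace{3ex}
\noindent{\bf Mathematics Subject Classification:} 35B40, 35L76, 35L90.
\end{abstract}

\section{Introduction}

The starting point of this paper is the equation
\begin{equation}
u_{tt}+u_{t}+u_{xxxx}+\left(\lambda-\int_{0}^{1}u_{x}^{2}\,dx\right)u_{xx}=f(t,x),
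\qquad t\geq0,\quad x\in(0,1),
\label{eq:beam}
\end{equation}
for the deflection of a damped extensible beam with axial load $\lambda$ and transverse force $f$. Once the boundary conditions are chosen, it takes the form
\begin{equation}
u''+u'+B^{2}u-\lambda Au+|A^{1/2}u|^{2}Au=f(t),
\label{eq:main}
\end{equation}
where $A$ and $B$ are self-adjoint operators that need not commute. We ask how far solutions can stay from the equilibria of the unforced equation, and how many asymptotic behaviors they can have, when
$$\ep_{f}:=\limsup_{t\to+\infty}|f(t)|$$
is small. The answers depend on the \emph{critical loads}, namely the numbers $\mu$ for which $B^{2}-\mu A$ is not invertible.

\step{Between the first two critical loads}

Ghisi, Gobbino and Haraux answered both questions, in~\cite{GGH1} for $A=B$ and in~\cite{GGH2} for $D(B)\subseteq D(A)$, when the first critical load is simple and $\lambda$ lies strictly between the first and the second one. There are then three equilibria. Every solution ends up within $O(\ep_{f})$ of one of them, and solutions that select the same equilibrium are asymptotic to each other. Two of the three basins are open, the third is closed, and none is empty.

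Several cases are left open in~\cite{GGH2}. For larger loads an extension is expected there as long as no multiple eigenvalue is crossed. Multiple eigenvalues and critical values of $\lambda$ are not treated. The cantilever beam is excluded as well, because of the nonlinear boundary condition at the free end.

\step{Other previous results}

The study of the unforced beam goes back at least to Ball~\cite{ball}, and steady states under a constant force are described in~\cite{CGP} for hinged ends. There is also a general theory of small nonautonomous perturbations of gradient systems~\cite{LRSV,CL}. For systems with a compact attractor and finitely many hyperbolic equilibria, it shows that every solution is asymptotic to one of finitely many special ones. In our setting equilibria can be degenerate or fill spheres, and no compactness is available.

For the cantilever, Howell, Toundykov and Webster~\cite{HTW} proved well-posedness in the presence of rotational inertia. Without it, as in (\ref{eq:beam}), they obtained weak solutions, but neither uniqueness nor continuous dependence.

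\step{Our results}

We assume only that $A$ is nonnegative, $B$ is coercive, and $D(B^{1/2})\subseteq D(A^{1/2})$. This covers free ends and free edges. We show that the problem is well-posed in the energy space, and we prove the following for every real $\lambda$.
\begin{itemize}
\item Every solution ends up within $O(\Omega(\ep))$ of one connected component of the set of equilibria when $\ep_{f}\leq\ep$. The function $\Omega$ is explicit, and it is optimal for every choice of $A$, $B$, $\lambda$ (Theorem~\ref{thm:alt}).
\item Solutions close to an isolated equilibrium that comes from an isolated load are asymptotic to each other, even if the equilibrium is degenerate. The basins that come from isolated loads of any multiplicity are Lipschitz manifolds (Theorem~\ref{thm:local}).
\item The number of asymptotic regimes is bounded for small forces if and only if the critical loads below $\lambda$ are finitely many and simple (Theorem~\ref{thm:count}).
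\end{itemize}
In particular, the picture of~\cite{GGH2} extends to hinged, clamped and cantilever beams under any load, with $\ep_{f}^{1/3}$ in place of $\ep_{f}$ at the origin when the load is critical.

Some of our tools are borrowed. Estimating a solution through its loss of energy in unit time is the method of Nakao~\cite{nakao}. Bounding the length of an orbit by that loss is the idea behind the {\L}ojasiewicz method (see~\cite{HJ}). The reflection in the functional (\ref{eq:Psi}) comes from~\cite{GGH2}, and the sign of a variable stiffness is exploited in a similar way in~\cite{haraux:sharp}. The basins are built through Hadamard's graph transform (see~\cite{HPS}).

\step{Structure of the paper}

Section~\ref{sec:statements} contains the setting and the main results. In section~\ref{sec:aux} we state five auxiliary propositions. The two of spectral nature are proved in section~\ref{sec:spectral}, and the other three in section~\ref{sec:proof-aux}. The main results are proved in section~\ref{sec:proof-main}, and applied to beams and plates in section~\ref{sec:concrete}. The appendix deals with well-posedness.

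\section{Statements}\label{sec:statements}

The following \emph{standard assumptions} are in force in all abstract statements:
\begin{itemize}
\item $H\neq\{0\}$ is a real Hilbert space with norm $|\cdot|$ and scalar product $\langle\cdot,\cdot\rangle$,
\item $A$ and $B$ are self-adjoint operators on $H$, with $A$ nonnegative, $B$ coercive, and
\begin{equation}
D(B^{1/2})\subseteq D(A^{1/2}),
\label{hp:dom}
\end{equation}
\item $\lambda$ is a real number, and $f:[0,+\infty)\to H$ is continuous.
\end{itemize}

We set $V:=D(B)$, with scalar product $(u,v)_{V}:=\langle Bu,Bv\rangle$ and norm $\|\cdot\|$, and $W:=D(B^{1/2})$, with norm $\|u\|_{W}:=|B^{1/2}u|$. Thus $V\subseteq W\subseteq H\subseteq W'\subseteq V'$. The norm of the energy space $\HH:=V\times H$ is again denoted by $\|\cdot\|$. We identify $u\in V$ with $(u,0)\in\HH$, and we write $U(t):=(u(t),u'(t))$.

The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $A$, $B$, $\lambda$, and also on $\mu$ in the results that concern one fixed isolated load $\mu$.

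We set $a(u,v):=\langle A^{1/2}u,A^{1/2}v\rangle$ and $a(u):=a(u,u)$, and we shorten the notation in the same way for other bilinear forms. By (\ref{hp:dom}) and the closed graph theorem,
\begin{equation}
a(u)\leq C\|u\|_{W}^{2}\leq C|u|\,\|u\|\qquad\forall u\in V.
\label{eq:interp}
\end{equation}
We regard $A:W\to W'$ and $B^{2}:V\to V'$ as bounded operators. A \emph{solution} is a function, continuous with values in $V$ and of class $C^{1}$ with values in $H$, that satisfies (\ref{eq:main}) in $V'$. The potential and the total energy are
$$\EE(u):=\frac12\|u\|^{2}-\frac{\lambda}{2}a(u)+\frac14a(u)^{2},
\qquad E(u,v):=\frac12|v|^{2}+\EE(u),$$
and $E(t)$ stands for $E(U(t))$. We observe that $E(Z)\geq\frac12\|Z\|^{2}-\frac14\lambda^{2}$ for every $Z\in\HH$.

\step{Well-posedness}

Under (\ref{hp:dom}) the nonlinear term need not take values in $H$, so the next result requires a proof, which is given in the appendix.

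\begin{prop}\label{prop:wp}
For every $t_{0}\geq0$ and $U_{0}\in\HH$ there is a unique solution in $[0,+\infty)$ with $U(t_{0})=U_{0}$. It satisfies
\begin{equation}
E'(t)=-|u'(t)|^{2}+\langle f(t),u'(t)\rangle.
\label{eq:E'}
\end{equation}
For every compact interval $\Delta$ containing $t_{0}$, the map $(U_{0},f)\mapsto U$ is smooth from $\HH\times C^{0}(\Delta,H)$ to $C^{0}(\Delta,\HH)$, and its differentials are bounded on bounded sets.
\end{prop}

\step{Critical loads and equilibria}

Let $T$ be the bounded nonnegative self-adjoint operator on $V$ defined by $(Tu,v)_{V}=a(u,v)$. The gradient of $\EE$ in $V$ is
$$G(u):=u-m(u)Tu,\qquad\mbox{where}\quad m(u):=\lambda-a(u),$$
and (\ref{eq:main}) reads $u''+u'+B^{2}G(u)=f$.

\begin{defn}[Critical loads]
The set $\Sigma$ of \emph{critical loads} consists of all $\mu>0$ such that $1/\mu$ is in the spectrum of $T$. A critical load is \emph{simple} if $\ker(I-\mu T)$ has dimension one. We consider the compact set
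$$\Sigma_{\lambda}:=\{\mu\in\Sigma:\mu<\lambda\}\cup\{\lambda\},$$
and for every $\mu\in\Sigma_{\lambda}$ we set
$$s_{\mu}:=\sqrt{\lambda-\mu},\qquad c_{\mu}:=-\frac14s_{\mu}^{4},\qquad
S_{\mu}:=\{u\in\ker(I-\mu T):a(u)=s_{\mu}^{2}\}.$$
For $\mu<\lambda$ we also set $d_{\mu}:=\dist(\mu,\Sigma_{\lambda}\setminus\{\mu\})$, so that $0\leq d_{\mu}\leq s_{\mu}^{2}$.
\end{defn}

The set $\Eq:=G^{-1}(0)$ of \emph{equilibria} is the union of the sets $S_{\mu}$, and $\EE=c_{\mu}$ on $S_{\mu}$. We have $S_{\lambda}=\{0\}$, while for $\mu<\lambda$ the set $S_{\mu}$ is the sphere of radius $\sqrt{\mu}\,s_{\mu}$ in $\ker(I-\mu T)$, empty if this kernel is trivial. These spheres are mutually orthogonal. Hence the connected components of $\Eq$ are the origin, two opposite points for each simple load below $\lambda$, and one sphere for each multiple one.

\step{Main results}

We set $\theta:=1$ if $\lambda\notin\Sigma$, and $\theta:=1/3$ if $\lambda\in\Sigma$. For $\ep>0$ we define
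\begin{equation}
\Omega(\ep):=\ep^{\theta}+\sup_{\mu\in\Sigma,\ \mu<\lambda}\min\left\{s_{\mu},\frac{\ep}{d_{\mu}}\right\},
\label{eq:Omega}
\end{equation}
with the conventions $\ep/0=+\infty$ and $\sup\emptyset=0$.

\begin{thm}[Optimal alternative]\label{thm:alt}
There is a constant $M_{0}$, depending only on $A$, $B$, $\lambda$, such that the following holds for every $\ep\in(0,1]$.
\begin{enumerate}
\item \emph{(Alternative)} If $\ep_{f}\leq\ep$, then for every solution to (\ref{eq:main}) there is a connected component $K$ of $\Eq$ such that
$$\limsup_{t\to+\infty}\dist(U(t),K)\leq M_{0}\,\Omega(\ep).$$
\item \emph{(Optimality)} There are a constant force $f\in H$ with $|f|\leq\ep$, and a stationary solution $u$ to (\ref{eq:main}), such that $\dist(u,\Eq)\geq\Omega(\ep)/M_{0}$.
\end{enumerate}
\end{thm}

\begin{rmk}
The following facts can be read from (\ref{eq:Omega}).
\begin{itemize}
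\item If $\Sigma_{\lambda}$ is finite, then $\Omega(\ep)$ is of order $\ep^{\theta}$, whatever the multiplicities.
\item $\Omega(\ep)\to0$ as $\ep\to0$ if and only if all critical loads below $\lambda$ are isolated.
\item $\Omega(\ep)=O(\ep)$ if and only if $\Sigma_{\lambda}$ is finite and $\lambda\notin\Sigma$.
\item All exponents in $(0,1/3)$ occur. If $\lambda=2$, and $A=B$ is diagonal with eigenvalues $2-k^{-p}$ (with $k\geq1$ and $p>0$), then $\Omega(\ep)$ is of order $\ep^{p/(3p+2)}$.
\end{itemize}
\end{rmk}

Now let $\mu$ be an isolated point of $\Sigma_{\lambda}$, possibly $\mu=\lambda$. We write $V=V_{-}\oplus V_{+}$, where $V_{-}$ and $V_{+}$ are the spectral subspaces of $I-\mu T$ corresponding to $(-\infty,0)$ and $[0,+\infty)$. The dimension of $V_{-}$, finite or not, counts with multiplicity the critical loads below $\mu$. We call \emph{degenerate} the case $\mu=\lambda\in\Sigma$.

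By a \emph{Lipschitz manifold of codimension $\dim V_{-}$} we mean a subset of $\HH$ that, near each of its points and up to a smooth diffeomorphism of $\HH$, is the graph of a Lipschitz map from an open subset of $V_{+}\times H$ to $V_{-}$.

\begin{thm}[Dynamics near an isolated load]\label{thm:local}
Let $\mu$ be an isolated point of $\Sigma_{\lambda}$, and let $K$ be a connected component of $S_{\mu}$. There are positive constants $r_{0}$, $\ep_{0}$, $\gamma_{0}$, $M_{1}$, independent of $f$, such that whenever $\ep_{f}\leq\ep_{0}$ the \emph{basin}
$$\mathcal{B}(K):=\Big\{U(0)\in\HH:\limsup_{t\to+\infty}\dist(U(t),K)\leq r_{0}\Big\}$$
has the following properties.
\begin{enumerate}
\item \emph{(Ultimate bound)} Every solution with data in $\mathcal{B}(K)$ satisfies
$$\limsup_{t\to+\infty}\dist(U(t),K)\leq
\begin{cases}M_{1}\ep_{f}^{1/3}&\mbox{in the degenerate case,}\\ M_{1}\ep_{f}&\mbox{otherwise.}\end{cases}$$
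\item \emph{(Asymptotic convergence)} If $K$ is a single point, then any two solutions with data in $\mathcal{B}(K)$ satisfy, as $t\to+\infty$,
$$\|U(t)-\widetilde U(t)\|=
\begin{cases}O(t^{-1/2})&\mbox{in the degenerate case,}\\ O(\exp(-\gamma_{0}t))&\mbox{otherwise.}\end{cases}$$
\item \emph{(Structure of the basin)} $\mathcal{B}(K)$ is a nonempty Lipschitz manifold of codimension $\dim V_{-}$. In particular, it is open if $\mu=\min\Sigma_{\lambda}$, and nowhere dense otherwise.
\end{enumerate}
\end{thm}

Statement~(2) is false when $K$ is not a single point, as is seen by taking $f=0$ and two different points of $K$. The rate $t^{-1/2}$ is attained by the scalar equation $u''+u'+u^{3}=0$ (see~\cite{haraux:slow}).

Given $f$, we call \emph{asymptotic regime} an equivalence class of solutions for the relation $\|U(t)-\widetilde U(t)\|\to0$.

\begin{thm}[Global picture]\label{thm:count}
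The following statements hold true.
\begin{enumerate}
\item If $\Sigma_{\lambda}$ is finite and $\ep_{f}$ is small enough, the basins of the components of $\Eq$ form a partition of $\HH$. The basins of the components on which $\EE$ is minimal have open and dense union.
\item The following two conditions are equivalent.
\begin{itemize}
\item[(i)] There are $\ep_{0}>0$ and an integer $N$ such that (\ref{eq:main}) has at most $N$ asymptotic regimes whenever $\ep_{f}\leq\ep_{0}$.
\item[(ii)] The critical loads smaller than $\lambda$ are finitely many, and all of them are simple.
\end{itemize}
If they hold, and $n$ is the number of these loads, then there are exactly $2n+1$ asymptotic regimes whenever $\ep_{f}$ is small enough.
\end{enumerate}
\end{thm}

\begin{rmk}
The inclusion $D(B)\subseteq D(A)$ implies (\ref{hp:dom}) by interpolation, and the gap condition of~\cite{GGH2} implies (ii) with $n=1$ and $\lambda\notin\Sigma$. So the main theorem of~\cite{GGH2} is a special case of Theorems~\ref{thm:local} and~\ref{thm:count}. We make no claim on the best value of $\ep_{0}$, on the optimality of (\ref{hp:dom}), or on the motion along a sphere of equilibria.
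\end{rmk}

\step{Application to beams and plates}

Besides hinged ends ($u=u_{xx}=0$) and clamped ends ($u=u_{x}=0$), we consider for (\ref{eq:beam}) the cantilever conditions
\begin{equation}
u=u_{x}=0\ \mbox{ at }x=0,\qquad
u_{xx}=u_{xxx}+\left(\lambda-\int_{0}^{1}u_{x}^{2}\,dx\right)u_{x}=0\ \mbox{ at }x=1.
\label{eq:cant}
\end{equation}
As in~\cite{HTW}, the conditions at $x=1$ are the natural ones of the weak formulation.

\begin{prop}\label{prop:concrete}
Let $\mathcal{O}\subseteq\re^{d}$ be a bounded Lipschitz domain, and let $H=L^{2}(\mathcal{O})$. Let $V$ be a closed subspace of $H^{2}(\mathcal{O})$ containing $H^{2}_{0}(\mathcal{O})$. Let $B^{2}$ be associated with a scalar product on $V$ equivalent to that of $H^{2}(\mathcal{O})$, and let $A$ be associated with $\int_{\mathcal{O}}|\nabla u|^{2}$ on the closure of $V$ in $H^{1}(\mathcal{O})$.

Then the standard assumptions hold, and $\Sigma_{\lambda}$ is finite for every $\lambda$. For hinged, clamped and cantilever beams, condition (ii) holds for every $\lambda$. For the cantilever, $\Sigma=\{(k-1/2)^{2}\pi^{2}:k\geq1\}$.
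\end{prop}

\section{Auxiliary results}\label{sec:aux}

We begin with some elementary relations. The Hessian of $\EE$ at $w\in V$ is the form
$$\ell_{w}(x,y):=(x,y)_{V}-m(w)a(x,y)+2a(w,x)a(w,y).$$
Since $m(w)\leq\lambda$, by (\ref{eq:interp}) there is $\kappa\geq1$ such that
\begin{equation}
\ell_{w}(x)\geq\frac12\|x\|^{2}-\kappa|x|^{2}\qquad\forall w,x\in V.
\label{eq:semi}
\end{equation}
From $(G(u),u)_{V}=\|u\|^{2}-m(u)a(u)$ we obtain that
\begin{equation}
\EE(u)=\frac12(G(u),u)_{V}-\frac14a(u)^{2},\qquad
\|u\|^{2}\leq\|G(u)\|^{2}+2|\lambda|a(u).
\label{eq:id1}
\end{equation}
Moreover, for every $\mu\in\Sigma_{\lambda}$,
\begin{equation}
\EE(u)-c_{\mu}=\frac12((I-\mu T)u,u)_{V}+\frac14(m(u)-\mu)^{2}.
\label{eq:id2}
\end{equation}

We call \emph{nearest load} of $u$ the point of $\Sigma_{\lambda}$ closest to $m(u)$, the smaller one in case of a tie. The first result locates the points where the gradient is small.

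\begin{prop}[Almost equilibria]\label{prop:static}
Let $u$ vary in a bounded subset of $V$, let $\mu$ be its nearest load, and let $g:=\|G(u)\|$. Then, with constants that depend on the bounded set but not on $\mu$,
\begin{align}
&|m(u)-\mu|\cdot\|u\|\leq Cg, \label{st:0}\\
&\|u\|\leq Cg^{\theta},\quad|\EE(u)|\leq Cg^{1+\theta}&&\mbox{if }\mu=\lambda, \label{st:1}\\
&\dist(u,S_{\mu})\leq Cg/d_{\mu},\quad|\EE(u)-c_{\mu}|\leq Cg^{2}/d_{\mu}&&\mbox{if $\mu<\lambda$ and }d_{\mu}>0. \label{st:2}
\end{align}
\end{prop}

For every equilibrium $e$, let $L_{e}$ be the self-adjoint operator on $H$ associated with the closed form $\ell_{e}$, and let $\Lambda_{e}(t)$ be the group on $\HH$ generated by $y''+y'+L_{e}y=0$. This is the differential at $e$ of the unforced flow. The bounds on the first two differentials in Proposition~\ref{prop:wp} give, for every $\tau>0$, a constant $C_{\tau}\geq1$ with the following property. If $U(t)$ and $\widetilde U(t)$ are within distance $\rho\leq1$ of $e$, and $|f|\leq\rho$ in $[t,t+\tau]$, then, with $Z:=U-\widetilde U$,
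\begin{equation}
\sup_{[t,t+\tau]}\|U-e\|\leq C_{\tau}\rho,\qquad
\|Z(t+\tau)-\Lambda_{e}(\tau)Z(t)\|\leq C_{\tau}\rho\,\|Z(t)\|.
\label{eq:lin}
\end{equation}

The second result describes $\Lambda_{e}$ at an isolated load $\mu$. We denote by $\Pi(u,v)$ the orthogonal projection in $V$ of $u$ onto $V_{-}$. Note that $\Pi$ vanishes on $S_{\mu}$.

\begin{prop}[Linearized equation]\label{prop:linear}
Let $\mu$ and $K$ be as in Theorem~\ref{thm:local}. There are $\gamma>0$ and $M\geq1$ such that the following holds for every $e\in K$.
\begin{enumerate}
\item The spectrum of $L_{e}$ is contained in $[-\kappa,-\gamma]\cup[0,+\infty)$. It does not contain $0$ if $K$ is a single point and the case is not degenerate.
\item There is a projection $P_{e}$ of $\HH$, commuting with $\Lambda_{e}(t)$, such that
$$\|\Lambda_{e}(-t)P_{e}\|\leq M\exp(-\gamma t),\qquad\|\Lambda_{e}(t)(I-P_{e})\|\leq M\qquad\forall t\geq0.$$
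\item The map $\Pi:P_{e}\HH\to V_{-}$ has an inverse $\Gamma_{e}$, which is Lipschitz continuous with respect to $e\in K$. Both $\Gamma_{e}$ and $Q_{e}:=I-\Gamma_{e}\Pi$ have norm at most $M$.
\item $E(e+\Gamma_{e}x)\leq c_{\mu}$ for every $x\in V_{-}$ with $\|x\|\leq1/M$.
\end{enumerate}
\end{prop}

The third result is the key estimate. It involves no spectral information.

\begin{prop}[Loss of energy in unit time]\label{prop:loss}
There is $E_{0}\geq1$, independent of $f$ and of the solution, such that $E(t)\leq E_{0}$ for large $t$ whenever $\ep_{f}\leq1$.

Moreover, if $E(t)\leq E_{0}$ at some time $t$, and $|f|\leq\ep\leq2$ in $[t,t+1]$, then for every $s\in[t,t+1]$
\begin{equation}
|u'(s)|^{2}+\|G(u(s))\|^{2}+\|U(s)-U(t)\|^{2}\leq C\left(E(t)-E(t+1)+\ep^{2}\right).
\label{eq:loss}
\end{equation}
\end{prop}

Given a solution, we call an integer $k$ \emph{$\ep$-slow} if $E(k)-E(k+1)\leq\ep^{2}$. The fourth result says that it is enough to control the solution at slow times.

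\begin{prop}[Slow times]\label{prop:slow}
Assume that $\ep_{f}\leq1$ and $\ep_{f}<\ep\leq2$, and consider any solution.
\begin{enumerate}
\item There are infinitely many $\ep$-slow integers. If $k$ is a large one, and $k'$ is the next one, then $|u'(k)|+\|G(u(k))\|\leq C\ep$ and $E(k')\leq E(k)+\ep^{2}$.
\item Let $X\subseteq V$ and $E_{*}\in\re$. Assume that $\dist(u(k),X)\leq\rho$ and $|E(k)-E_{*}|\leq\eta$ for all large $\ep$-slow $k$. Then $|E(k)-E_{*}|\leq\eta+\ep^{2}$ for all large integers $k$, and
$$\limsup_{t\to+\infty}\dist(U(t),X)\leq\rho+C\left(\ep+\eta/\ep\right).$$
\item Assume that $u(k)$ has the same nearest load $\mu$ for all large $\ep$-slow $k$. Then $\limsup\dist(U(t),S_{\mu})$ is at most $C\ep^{\theta}$ if $\mu=\lambda$, and at most $C\ep/d_{\mu}$ if $\mu<\lambda$ and $d_{\mu}>0$. The constants do not depend on $\mu$.
\end{enumerate}
\end{prop}

The last result prevents solutions from leaving a neighborhood of $S_{\mu}$ and then coming back.

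\begin{prop}[Energy barriers]\label{prop:barrier}
Let $\mu$ be an isolated point of $\Sigma_{\lambda}$. For every $\sigma>0$ there are $\eta\in(0,1)$ and $\ep_{1}\in(0,\sigma)$ such that the following holds whenever $k_{0}$ is an integer and $|f|\leq\ep_{1}$ in $[k_{0},+\infty)$.
\begin{enumerate}
\item If $Z\in\HH$, $\Pi Z=0$ and $E(Z)\leq c_{\mu}+\eta$, then $\dist(Z,S_{\mu})<\sigma$.
\item Each of the inequalities $E(k)\leq c_{\mu}+\eta$ and $E(k)\leq c_{\mu}-\eta$, if true at an integer $k\geq k_{0}$, is true at all larger integers.
\item If $|E(k)-c_{\mu}|\leq\eta$ for all integers $k\geq k_{0}$, then $\dist(U(k),S_{\mu})<\sigma$ for all of them.
\end{enumerate}
\end{prop}

\section{Some spectral theory}\label{sec:spectral}

\subsection{Proof of Proposition~\ref{prop:static}}

Let $m:=m(u)$. Since $m\leq\lambda$, every $\nu\in\Sigma$ satisfies $|\nu-m|\geq|m-\mu|$, also when $\nu>\lambda$. Since $\nu\leq|\nu-m|+|\lambda|$, it follows that
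$$|m-\mu|\leq(|m-\mu|+|\lambda|)\left|1-\frac{m}{\nu}\right|,\qquad
\left|1-\frac{\mu}{\nu}\right|\leq2\left|1-\frac{m}{\nu}\right|.$$
Both inequalities remain true with $0$ in place of $1/\nu$, and $|m-\mu|\leq|m-\lambda|=a(u)$ is bounded. The spectral theorem for $T$ gives (\ref{st:0}), and
\begin{equation}
\|(I-\mu T)u\|\leq2g.
\label{eq:2g}
\end{equation}

\step{Case $\mu=\lambda$}

If $\lambda\notin\Sigma$, then $I-\lambda T$ is invertible and $\|u\|\leq Cg$. If $\lambda\in\Sigma$, then (\ref{st:0}) reads $a(u)\|u\|\leq Cg$, and the inequality in (\ref{eq:id1}) gives $\|u\|^{3}\leq Cg$. In both cases the bound on $\EE(u)$ follows from the identity in (\ref{eq:id1}).

\step{Case $\mu<\lambda$}

Since $s_{\mu}^{2}\leq a(u)+|m-\mu|\leq2a(u)$, we have $\|u\|\geq cs_{\mu}$, and hence $|m-\mu|\leq Cg/s_{\mu}$. Since $\mu$ is isolated in $\Sigma$, the kernel of $I-\mu T$ is nontrivial. Let us write $u=p+w$, with $p$ in this kernel and $w$ orthogonal to it. For $\nu\in\Sigma\setminus\{\mu\}$ we have $|1-\mu/\nu|\geq d_{\mu}/(d_{\mu}+\mu)\geq d_{\mu}/\lambda$, so (\ref{eq:2g}) gives $\|w\|\leq Cg/d_{\mu}$. Therefore
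$$\dist(p,S_{\mu})=\sqrt{\mu}\,\big|a(p)^{1/2}-s_{\mu}\big|\leq C\left(\|w\|+\frac{|m-\mu|}{s_{\mu}}\right)\leq\frac{Cg}{d_{\mu}},$$
because $d_{\mu}\leq s_{\mu}^{2}$. Finally, by (\ref{eq:id2}), $|\EE(u)-c_{\mu}|\leq g\|w\|+|m-\mu|^{2}\leq Cg^{2}/d_{\mu}$.\qed

\subsection{Proof of Proposition~\ref{prop:linear}}

\step{Statement (1)}

We have $\ell_{e}(x)=((I-\mu T)x,x)_{V}+2a(e,x)^{2}$, and $a(e,x)=0$ for $x\in V_{-}$. Thus $V_{-}$ and $V_{+}$ are orthogonal for $\ell_{e}$, and $\ell_{e}\geq0$ on $V_{+}$. Since $\mu$ is isolated, $\ell_{e}(x)\leq-c\|x\|^{2}$ on $V_{-}$.

If $s\in(0,\gamma)$ with $\gamma$ small, the form $q:=\ell_{e}+s\langle\cdot,\cdot\rangle$ is still uniformly negative on $V_{-}$. By (\ref{eq:semi}) it satisfies $q(x)\geq s\|x\|^{2}/(2\kappa)$ on $V_{+}$. Hence $(x,y)\mapsto q(x,y_{+}-y_{-})$ is coercive on $V$, where $y_{\pm}$ are the components of $y$ in $V_{\pm}$. By the Lax--Milgram lemma $L_{e}+s$ is invertible. The lower bound $-\kappa$ for the spectrum follows from (\ref{eq:semi}).

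If $\mu=\lambda\notin\Sigma$, or if $\mu<\lambda$ is simple, then $\ell_{e}$ itself is coercive on $V_{+}$. In the second case this is because the term $2a(e,x)^{2}$ controls the kernel of $I-\mu T$, which is spanned by $e$. The same argument then applies with $s=0$.

\step{Statement (2)}

Let $H_{-}$ be the negative spectral subspace of $L_{e}$. By (\ref{eq:semi}), the norms of $H$ and $V$ are equivalent on $H_{-}$, uniformly in $e$. On $H_{-}$ the operator $\Theta:=(\frac14-L_{e})^{1/2}-\frac12$ satisfies $c\leq\Theta\leq C$ and $\Theta^{2}+\Theta+L_{e}=0$. The space $\HH$ is the direct sum, with uniformly bounded projections, of the invariant subspaces
$$\{(z,\Theta z):z\in H_{-}\},\qquad\{(z,-z-\Theta z):z\in H_{-}\},\qquad(V\cap H_{-}^{\perp})\times H_{-}^{\perp}.$$
The group acts as $\exp(t\Theta)$ on the first one, and as $\exp(-t-t\Theta)$ on the second one. It is bounded for $t\geq0$ on the third one, because of (\ref{eq:semi}) and
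\begin{equation}
\frac{d}{dt}\left(\frac12|y'|^{2}+\frac12|y'+y|^{2}+\ell_{e}(y)\right)=-|y'|^{2}-\ell_{e}(y).
\label{eq:lin-en}
\end{equation}
We let $P_{e}$ be the projection onto the first subspace, and we reduce $\gamma$ if needed.

\step{Statement (3)}

For $z\in H_{-}$ we have $-\gamma|z|^{2}\geq\ell_{e}(z)\geq\ell_{e}(\Pi z)\geq-C\|\Pi z\|^{2}$. Hence $\Pi$ is uniformly bounded from below on $P_{e}\HH$, and its range $\Pi H_{-}$ is closed. Let $y\in V_{-}$ be orthogonal to this range for the scalar product $-\ell_{e}$. Then $\langle y,L_{e}z\rangle=\ell_{e}(y,\Pi z)=0$ for every $z\in H_{-}$. Thus $y\in H_{-}^{\perp}$, so that $\ell_{e}(y)\geq0$ and $y=0$. This proves that $\Gamma_{e}$ exists and is uniformly bounded.

By Proposition~\ref{prop:wp}, $\Lambda_{e}(1)$ is Lipschitz continuous in $e$. By statement~(2), its resolvent is uniformly bounded on the circle of radius $\exp(\gamma/2)$, and $I-P_{e}$ is the Riesz projection associated with this circle. Hence $P_{e}$ is Lipschitz continuous in $e$. The same is true for $\Gamma_{e}$, because $Q_{e}P_{e}=0$ implies
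$$\Gamma_{e'}-\Gamma_{e}=Q_{e}\Gamma_{e'}=Q_{e}(P_{e'}-P_{e})\Gamma_{e'}.$$

\step{Statement (4)}

Let $\Gamma_{e}x=(z,\Theta z)$. Since $|\Theta z|^{2}+\ell_{e}(z)=-\langle\Theta z,z\rangle$, Taylor's formula gives $E(e+\Gamma_{e}x)\leq c_{\mu}-c\|x\|^{2}+C\|x\|^{3}$ for $\|x\|\leq1$. We conclude by enlarging $M$.\qed

\section{Proof of the remaining auxiliary results}\label{sec:proof-aux}

\subsection{Proof of Proposition~\ref{prop:loss}}

\step{Ultimate bound}

The function $F:=\frac14|u'|^{2}+\frac14|u'+u|^{2}+\EE(u)$ satisfies
$$F'=-\frac12\left(|u'|^{2}+\|u\|^{2}-\lambda a(u)+a(u)^{2}\right)+\Big\langle f,u'+\frac u2\Big\rangle\leq-cF+C(1+|f|^{2}).$$
Since $F\geq c\|U\|^{2}-C$, the first statement follows.

\step{Integral estimates}

We can assume that $t=0$, and all integrals below are over $[0,1]$. Since $E'\leq|f|^{2}/4\leq1$, we have $\|U\|\leq C$ in $[0,1]$. Let us set $\delta^{2}:=\ep^{2}+\int|u'|^{2}$. By (\ref{eq:E'}), the oscillation of $E$ in $[0,1]$ is at most $2\delta^{2}$, and
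$$\delta^{2}\leq2\left(E(0)-E(1)+\ep^{2}\right).$$
So it is enough to bound the left-hand side of (\ref{eq:loss}) by $C\delta^{2}$.

Let $\varphi(s):=6s(1-s)$, $\bar u:=\int\varphi u$, and $w:=u-\bar u$. Then $\int\varphi=1$, $\int\varphi w=0$, and $|w(s)|\leq\delta$. Testing the equation with $\varphi w$ we find that
$$\int\varphi\,(G(u)-G(\bar u),w)_{V}=\int\left(\varphi\langle f-u',w\rangle+\varphi|u'|^{2}+\varphi'\langle u',w\rangle\right)\leq C\delta^{2}.$$
By (\ref{eq:semi}) this implies that $\int\varphi\|w\|^{2}\leq C\delta^{2}$. Integrating the equation against $\varphi$ we find that
$$B^{2}\int\varphi\,G(u)=\int(\varphi f-\varphi u'+\varphi'u'),$$
and hence $\|\int\varphi\,G(u)\|\leq C\delta$. Since $G$ is Lipschitz continuous on bounded subsets of $V$, these two estimates give $\|G(\bar u)\|\leq C\delta$.

\step{Pointwise estimates}

Taylor's formula at $\bar u$ and (\ref{eq:semi}) now yield, at every $s\in[0,1]$,
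$$\frac12|u'|^{2}+\frac18\|w\|^{2}-C\delta^{2}\leq E(s)-\EE(\bar u)\leq\frac12|u'|^{2}+C\|w\|^{2}+C\delta^{2}.$$
The second inequality shows that $\int\varphi\,(E-\EE(\bar u))\leq C\delta^{2}$. By the bound on the oscillation of $E$, we deduce that $E(s)-\EE(\bar u)\leq C\delta^{2}$ for every $s$. The first inequality then gives $\|U(s)-\bar u\|\leq C\delta$ for every $s$. Together with $\|G(\bar u)\|\leq C\delta$, this proves (\ref{eq:loss}).\qed

\subsection{Proof of Proposition~\ref{prop:slow}}

There are infinitely many slow integers because $E$ is bounded from below. Estimate (\ref{eq:loss}) applies at every large integer $j$, and implies in particular that $E(j+1)\leq E(j)+\ep^{2}$. If $k<k'$ are large consecutive slow integers, then
\begin{equation}
E(k)+\ep^{2}\geq E(k+1)\geq E(k+2)\geq\ldots\geq E(k').
\label{eq:chain}
\end{equation}
Statement~(1), and the energy bound in statement~(2), follow from (\ref{eq:loss}) and (\ref{eq:chain}).

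If $j$ is not slow, then for $s\in[j,j+1]$ estimate (\ref{eq:loss}) gives
$$\|U(s)-U(j)\|\leq C\left(E(j)-E(j+1)\right)^{1/2}\leq\frac{C}{\ep}\left(E(j)-E(j+1)\right).$$
Summing over $k<j<k'$, and applying (\ref{eq:loss}) also at $k$, we obtain that
$$\|U(t)-U(k)\|\leq C\ep+\frac{C}{\ep}(2\eta+\ep^{2})\qquad\forall t\in[k,k'].$$
This proves statement~(2).

For statement~(3) we apply statement~(2) with $X=S_{\mu}$ and $E_{*}=c_{\mu}$. By Proposition~\ref{prop:static} we can take $(\rho,\eta)=(C\ep^{\theta},C\ep^{1+\theta})$ if $\mu=\lambda$, and $(\rho,\eta)=(C\ep/d_{\mu},C\ep^{2}/d_{\mu})$ if $\mu<\lambda$.\qed

\subsection{Proof of Proposition~\ref{prop:barrier}}

We choose first $\eta$ small, and then $\ep_{1}$ small with respect to $\eta$.

Let $Z=(u,v)$ be as in statement~(1). Since $I-\mu T$ is bounded and nonnegative on $V_{+}$, from (\ref{eq:id2}) we obtain that $|v|+\|(I-\mu T)u\|+|m(u)-\mu|\leq C\eta^{1/2}$. Hence $\|G(u)\|\leq C\eta^{1/2}$, the nearest load of $u$ is $\mu$, and we conclude by Proposition~\ref{prop:static}.

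Next we observe that, if $|E(u,v)-c_{\mu}|$, $|v|$ and $\|G(u)\|$ are small enough, then $a(u)$ is close to $s_{\mu}^{2}$ by (\ref{eq:id1}), and so the nearest load of $u$ is $\mu$.

In statement~(3), estimate (\ref{eq:loss}) gives $|u'(k)|^{2}+\|G(u(k))\|^{2}\leq C(\eta+\ep_{1}^{2})$. The conclusion follows from the observation and Proposition~\ref{prop:static}.

Finally, assume that $E(k)\leq c_{\mu}\pm\eta<E(k+1)$ for one choice of the sign. Then (\ref{eq:loss}) gives
$$|u'(k)|+\|G(u(k))\|\leq C\ep_{1},\qquad\eta-\ep_{1}^{2}\leq|E(k)-c_{\mu}|\leq\eta+\ep_{1}^{2}.$$
The observation and Proposition~\ref{prop:static} yield $|E(k)-c_{\mu}|\leq C\ep_{1}^{4/3}$, which is impossible if $\ep_{1}$ is small. This proves statement~(2).\qed

\section{Proof of the main results}\label{sec:proof-main}

\subsection{Proof of Theorem~\ref{thm:alt} -- Alternative}

\step{Choice of parameters}

Since $\Omega(2\ep)\leq2\Omega(\ep)$, we can double $\ep$ and assume that $\ep_{f}<\ep$. We write $\Omega:=\Omega(\ep)$. If $\Omega$ is larger than a fixed positive constant, the conclusion holds with $K=\{0\}$ by the ultimate bound of Proposition~\ref{prop:loss}. So we can assume that $\Omega$ is as small as needed, and in particular that $\ep\leq\Omega\leq1$.

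Let $N\geq1$ be a large constant, to be chosen in the first case below. We say that $\mu\in\Sigma_{\lambda}$ is \emph{deep} if $s_{\mu}>N\Omega$. By (\ref{eq:Omega}), a deep load satisfies
\begin{equation}
\ep/d_{\mu}\leq\Omega<s_{\mu}/N.
\label{eq:deep}
\end{equation}
Since $d_{\mu}\geq\ep/\Omega$, there are finitely many deep loads. We consider only $\ep$-slow integers $k$ large enough for statement~(1) of Proposition~\ref{prop:slow}, and we denote by $\mu(k)$ the nearest load of $u(k)$.

\step{First case: some $\mu(k)$ is deep}

Let $\mu:=\mu(k)$ be deep, and let $k'$ be the next slow integer. We claim that $\mu(k')\leq\mu$. By (\ref{st:2}) and (\ref{eq:deep}),
$$E(k')\leq E(k)+\ep^{2}\leq c_{\mu}+C\ep^{2}/d_{\mu}\leq c_{\mu}+C\ep s_{\mu}.$$
If $\mu(k')>\mu$, then $m(u(k'))\geq\mu+d_{\mu}/2$, that is, $a(u(k'))\leq s_{\mu}^{2}-d_{\mu}/2$. From (\ref{eq:id1}) we obtain first that $\|u(k')\|\leq Cs_{\mu}$, and then that
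$$E(k')\geq-\frac14a(u(k'))^{2}-C\ep s_{\mu}\geq c_{\mu}+\frac18d_{\mu}s_{\mu}^{2}-C\ep s_{\mu}.$$
Thus $d_{\mu}s_{\mu}\leq C\ep$ with $C$ independent of $N$, which contradicts (\ref{eq:deep}) if $N$ is large.

Loads smaller than a deep one are deep. Hence $\mu(k)$ is nonincreasing from now on, and eventually equal to some deep $\mu$. By Proposition~\ref{prop:slow},
$$\limsup_{t\to+\infty}\dist(U(t),S_{\mu})\leq C\ep/d_{\mu}\leq C\Omega,$$
again with $C$ independent of $N$. If $S_{\mu}$ consists of two points, their distance is at least $cN\Omega$. For $N$ large the solution, being continuous, stays close to only one of them.

\step{Second case: no $\mu(k)$ is deep}

If $\lambda\notin\Sigma$ and $\Omega$ is small, then $\mu(k)=\lambda$ for every $k$, and we conclude by statement~(3) of Proposition~\ref{prop:slow}.

If $\lambda\in\Sigma$, then $\ep\leq\Omega^{3}$. At slow times (\ref{st:0}) gives $a(u)\|u\|\leq N^{2}\Omega^{2}\|u\|+C\ep$. From (\ref{eq:id1}) we deduce that $\|u\|^{3}\leq C\Omega^{2}\|u\|+C\Omega^{3}$. Hence $\|u(k)\|\leq C\Omega$, and then $|E(k)|\leq C\Omega^{4}$. By statement~(2) of Proposition~\ref{prop:slow}, this last bound holds for \emph{all} large integers.

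Now we apply Proposition~\ref{prop:slow} again, with $\Omega^{3}$ in place of $\ep$. At large $\Omega^{3}$-slow times we have $|u'|+\|G(u)\|\leq C\Omega^{3}$. By (\ref{eq:id1}),
$$\|u\|^{4}\leq C\Omega^{12}+Ca(u)^{2}\leq C\Omega^{4}+C\Omega^{3}\|u\|,$$
so that $\|u\|\leq C\Omega$. Statement~(2), with $X=\{0\}$, $\rho=C\Omega$ and $\eta=C\Omega^{4}$, gives $\limsup\|U(t)\|\leq C\Omega$.\qed

\subsection{Proof of Theorem~\ref{thm:alt} -- Optimality}\label{sec:opt}

Let $\omega(\ep)$ be the supremum of $\dist(u,\Eq)$ over all stationary solutions with a constant force of norm at most $\ep$. Since $\omega$ is nondecreasing and $\Omega$ is bounded in $(0,1]$, it is enough to show that $\omega(\ep)\geq c\,\Omega(\ep)$ for small $\ep$.

\step{From almost equilibria to stationary solutions}

Given $w\in V$, the functional $u\mapsto\EE(u)+\frac{\kappa}{2}|u-w|^{2}$ is uniformly convex by (\ref{eq:semi}). Its minimizer $u$ satisfies $\|u-w\|\leq2\|G(w)\|$, and is a stationary solution with force $\kappa(w-u)\in H$. Hence there is $c_{0}\in(0,1)$ such that
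\begin{equation}
\|G(w)\|\leq c_{0}\ep\quad\Longrightarrow\quad\omega(\ep)\geq\dist(w,\Eq)-2\ep.
\label{eq:prox}
\end{equation}

For $\nu\in\Sigma$ and $\delta\in(0,1)$, we call \emph{$(\nu,\delta)$-vector} any $x$ with $a(x)=1$ in the spectral subspace of $T$ corresponding to $\{1/\nu':\nu'\in\Sigma,\ |\nu'-\nu|<\delta\}$. Such vectors exist. For $\nu$ in a bounded set they satisfy $\|(I-mT)x\|\leq C(|m-\nu|+\delta)$ for every real $m$. Disjoint spectral subspaces are orthogonal both in $V$ and for the form $a$.

\step{The first term of $\Omega$}

If $\lambda\notin\Sigma$, then $G$ is a diffeomorphism near the origin. In particular the origin is an isolated equilibrium. For a fixed unit vector $h\in H$, the small solution to $G(u)=\ep B^{-2}h$ shows that $\omega(\ep)\geq c\ep$.

If $\lambda\in\Sigma$, let $w:=sx$, where $x$ is a $(\lambda,s^{2}/4)$-vector. Then $\|G(w)\|\leq Cs^{3}$. Every equilibrium $e$ is either orthogonal to $x$ or satisfies $a(e)\leq s^{2}/4$, and in both cases $a(w-e)\geq s^{2}/4$. Choosing $s=c\ep^{1/3}$, from (\ref{eq:prox}) we obtain that $\omega(\ep)\geq c\ep^{1/3}$.

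\step{The second term of $\Omega$}

Let $\mu\in\Sigma$ with $\mu<\lambda$, and let $s:=\min\{s_{\mu},\ep/d_{\mu}\}$. We show that $s\leq C(\omega(\ep)+\ep)$, which is enough by the previous step.

If $d_{\mu}<\dist(\mu,\Sigma\setminus\{\mu\})$, then $\lambda\notin\Sigma$ and $d_{\mu}=\lambda-\mu\geq\dist(\lambda,\Sigma)$, so that $s\leq C\ep$.

Otherwise there is $\nu\in\Sigma$ with $0<|\nu-\mu|\leq\min\{\ep/s,\lambda\}$. For $\delta<|\nu-\mu|/2$ we take a $(\mu,\delta)$-vector $x$ and a $(\nu,\delta)$-vector $y$, and for $\beta\in(0,1/2)$ we set
$$w:=(s_{\mu}^{2}-\beta^{2}s^{2})^{1/2}\,x+\beta s\,y.$$
Then $m(w)=\mu$ and $\|G(w)\|\leq C(\delta+\beta\ep)$. This is at most $c_{0}\ep$ if $\beta$ is a small constant and $\delta$ is small enough. Every equilibrium is orthogonal to $x$ or to $y$, and hence $\dist(w,\Eq)\geq c\beta s$. We conclude by (\ref{eq:prox}).\qed

\subsection{Proof of Theorem~\ref{thm:local} -- Ultimate bound and convergence}

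\step{Ultimate bound}

Since $\mu$ is isolated, we can choose $r_{0}>0$ such that $4r_{0}<\dist(K,\Eq\setminus K)$, and all points within distance $2r_{0}$ of $K$ have nearest load $\mu$. If $\ep_{0}\leq1$, statement~(1) follows from statement~(3) of Proposition~\ref{prop:slow} by letting $\ep$ decrease to $\ep_{f}$. We can assume that $M_{1}\geq1$.

\step{Equation for the difference}

Let $K=\{e\}$ and $L:=L_{e}$. Let $u$ and $\widetilde u$ be solutions with data in the basin, and let $\rho:=2M_{1}\ep_{0}^{1/3}$. From now on $t$ is so large that $U(t)$ and $\widetilde U(t)$ are within distance $\rho$ of $e$, and $|f(t)|\leq\rho$. The difference $r:=u-\widetilde u$ satisfies
\begin{equation}
r''+r'+Lr+q_{t}(r,\cdot)=0,\qquad q_{t}:=\int_{0}^{1}\left(\ell_{\widetilde u(t)+sr(t)}-\ell_{e}\right)ds,
\label{eq:r}
\end{equation}
and $|q_{t}(x,y)|\leq C\rho\|x\|_{W}\|y\|_{W}$ by (\ref{eq:interp}). We first estimate $r$ in a weaker norm.

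\step{A modified energy}

Let $J:=\max\{1,L\}^{-1/2}$. By (\ref{eq:semi}), $|J^{-1}x|$ is an equivalent norm on $V$. By interpolation, $|J^{-1/2}x|$ is an equivalent norm on $W$. Let $R$ be the operator equal to $-I$ on the negative spectral subspace of $L$, and to $I$ on its orthogonal complement. We set
\begin{equation}
\Psi:=\langle Jr',r'\rangle+\langle JLr,r\rangle+\langle JRr,r'\rangle+\frac12\langle JRr,r\rangle,
\label{eq:Psi}
\end{equation}
$$\mathcal{D}:=\langle Jr',r'\rangle+\langle J|L|r,r\rangle,\qquad
\mathcal{N}:=\langle Jr',r'\rangle+\langle J^{-1}r,r\rangle.$$
Let $r_{*}$ be the spectral component of $r$ corresponding to the interval $[0,1]$. We consider separately the three parts $[-\kappa,-\gamma]$, $[0,1]$, $(1,+\infty)$ of the spectrum of $L$, and we find that
\begin{equation}
|\Psi|\leq C\mathcal{N},\quad\ \|r-r_{*}\|_{W}^{2}\leq C\mathcal{D},\quad\
\mathcal{N}\leq C\mathcal{D}+|r_{*}|^{2},\quad\ |r_{*}|^{2}\leq4\Psi+C\mathcal{D}.
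\label{eq:blocks}
\end{equation}
Since $J$ maps $H$ into $V$, the function $\Psi$ is of class $C^{1}$. From (\ref{eq:r}) we obtain that
\begin{align*}
\Psi'&=-\langle J(2-R)r',r'\rangle-\langle J|L|r,r\rangle-q_{t}(r,2Jr'+JRr)\\
&\leq-\mathcal{D}-q_{t}(r)-q_{t}(r,z),
\end{align*}
where $z:=2Jr'+(JR-I)r$. Since $(JR-I)r_{*}=0$, we have $\|z\|_{W}^{2}\leq C\mathcal{D}$.

\step{Nondegenerate case}

Here $L$ is invertible, so that $\mathcal{N}\leq C\mathcal{D}$, and the two terms with $q_{t}$ are bounded by $C\rho\mathcal{D}$. If $\ep_{0}$ is small, then $\Psi'\leq-\mathcal{D}/2\leq-c|\Psi|$.

\step{Degenerate case}

Here $e=0$, and $(\ell_{w}-\ell_{0})(x)=a(w)a(x)+2a(w,x)^{2}$. Hence $q_{t}$ is a nonnegative form, and
$$q_{t}(r)\geq a(r)\int_{0}^{1}a(\widetilde u+sr)\,ds\geq\frac{1}{12}a(r)^{2}.$$
The Cauchy--Schwarz inequality for $q_{t}$ gives $|q_{t}(r,z)|\leq\frac12q_{t}(r)+C\rho\mathcal{D}$. If $\ep_{0}$ is small, then
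$$\Psi'\leq-\frac12\mathcal{D}-\frac{1}{24}a(r)^{2}.$$
On the other hand $\|r_{*}\|^{2}=\langle Lr_{*},r_{*}\rangle+\lambda a(r_{*})\leq C(\mathcal{D}+a(r))$, and so $\mathcal{N}\leq C(\mathcal{D}+a(r))$ by (\ref{eq:blocks}). Since $\mathcal{D}$ is bounded, we conclude that $\Psi'\leq-c\mathcal{N}^{2}\leq-c\Psi^{2}$.

\step{Back to the energy space}

In both cases $\Psi\geq0$, since otherwise the bounded function $\Psi$ would tend to $-\infty$. Therefore $\Psi$ decays exponentially in the nondegenerate case, and $\Psi(t)=O(1/t)$ in the degenerate one. From $\Psi'\leq-\mathcal{D}/2$ and (\ref{eq:blocks}) we obtain that $\int_{t}^{t+1}\mathcal{N}\leq C\Psi(t)$.

Let us split $Z:=(r,r')$ as $Z_{1}+Z_{2}$, according to the parts $(-\infty,1]$ and $(1,+\infty)$ of the spectrum of $L$. By (\ref{eq:r}), the component $Z_{1}=(r_{1},r_{1}')$ satisfies $|r_{1}|^{2}+|r_{1}'|^{2}+|r_{1}''|^{2}\leq C\mathcal{N}$. The Sobolev embedding in $(t,t+1)$ then gives $\|Z_{1}(t)\|^{2}\leq C\Psi(t)$.

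On the second part of the spectrum $\Lambda_{e}(t)$ decays exponentially by (\ref{eq:lin-en}). We fix $\tau$ such that its norm there is at most $1/4$, and we require that $C_{\tau}\rho$ be small. Then (\ref{eq:lin}) gives
$$\|Z_{2}(t+\tau)\|\leq\frac12\|Z_{2}(t)\|+C\Psi(t)^{1/2}$$
for all large $t$. Statement~(2) follows by iteration.\qed

\subsection{Proof of Theorem~\ref{thm:local} -- Structure of the basin}

\step{Choice of parameters}

With the notation of Proposition~\ref{prop:linear}, we set $\alpha:=1/(4M)$, and we fix a positive integer $\tau$ such that $\beta:=M^{2}\exp(-\gamma\tau)$ satisfies $16M^{3}\beta\leq\alpha$. Then we choose $\rho>0$ such that $3MC_{\tau}\rho\leq\min\{1,r_{0}\}$, and
\begin{equation}
e\in K,\ \ e'\in S_{\mu},\ \ \|e'-e\|\leq4MC_{\tau}\rho
\quad\Longrightarrow\quad e'\in K,\ \ \|\Gamma_{e'}-\Gamma_{e}\|\leq\frac{\alpha}{2}.
\label{eq:rho}
\end{equation}
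We set $\sigma:=\rho/(2C_{\tau})$, and we take $\eta$ and $\ep_{1}$ from Proposition~\ref{prop:barrier}. We assume that $\ep_{0}<\ep_{1}$, and we let $k_{0}$ be any integer such that $|f|\leq\ep_{1}$ in $[k_{0},+\infty)$. For $i\geq0$ we denote by $\Phi_{i}$ the evolution map from time $k_{0}+i\tau$ to time $k_{0}+(i+1)\tau$.

For $e\in K$ we consider the ball and the cone
$$\mathbb{B}_{e}:=\{Y\in\HH:\|Y-e\|\leq3M\rho\},\qquad
\mathcal{C}_{e}:=\{Z\in\HH:\|Q_{e}Z\|\leq\alpha\|\Pi Z\|\}.$$
Every $Z\in\mathcal{C}_{e}$ satisfies $\|Z\|\leq2M\|\Pi Z\|$. The operator $D_{e}:=\Pi\Lambda_{e}(-\tau)\Gamma_{e}$ is invertible on $V_{-}$, and $\|D_{e}\|\leq\beta\leq1/64$.

\step{Invariance of the cones}

Let $Y,\widetilde Y\in\mathbb{B}_{e}$ with $Z:=Y-\widetilde Y\in\mathcal{C}_{e}$, and let $Z':=\Phi_{i}(Y)-\Phi_{i}(\widetilde Y)$. Let $e'\in S_{\mu}$ be within distance $\sigma$ of $\Phi_{i}(\mathbb{B}_{e})$. We claim that $e'\in K$, and
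\begin{equation}
\|D_{e}\Pi Z'-\Pi Z\|\leq\frac12\|\Pi Z\|,\qquad\|\Pi Z'\|\geq2\|\Pi Z\|,\qquad Z'\in\mathcal{C}_{e'}.
\label{eq:cone}
\end{equation}

Indeed, by (\ref{eq:lin}) and Proposition~\ref{prop:linear} we can write $Z'=\Lambda_{e}(\tau)P_{e}Z+X$, with $\|X\|\leq(M+1)\|Z\|\leq4M^{2}\|\Pi Z\|$. Therefore
$$D_{e}\Pi Z'=\Pi P_{e}Z+D_{e}\Pi X=\Pi Z+\Pi P_{e}Q_{e}Z+D_{e}\Pi X.$$
Each of the last two terms has norm at most $\|\Pi Z\|/4$, which proves the first inequality. It follows that $\|\Pi Z\|\leq2\beta\|\Pi Z'\|$, which proves the second one. Finally,
$$\|Q_{e}Z'\|=\|Q_{e}X\|\leq8M^{3}\beta\|\Pi Z'\|\leq\frac{\alpha}{2}\|\Pi Z'\|.$$
Since $\|e'-e\|\leq3MC_{\tau}\rho+\sigma$ by (\ref{eq:lin}), we conclude by (\ref{eq:rho}).

\step{Graph transform}

Let $\mathbb{D}:=\{x\in V_{-}:\|x\|\leq\rho\}$. We call \emph{disc} any map $\phi:\mathbb{D}\to\HH$ for which there is $e\in K$ such that, for all $x,y\in\mathbb{D}$,
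$$\Pi\phi(x)=x,\qquad E(\phi(x))\leq c_{\mu}+\eta,\qquad\|\phi(0)-e\|\leq\sigma,\qquad\phi(x)-\phi(y)\in\mathcal{C}_{e}.$$
The image of such a disc lies in $\mathbb{B}_{e}$. Given $z\in\mathbb{D}$, consider the map
$$x\mapsto x-D_{e}\big(\Pi\Phi_{i}(\phi(x))-z\big).$$
By (\ref{eq:cone}) it has Lipschitz constant $1/2$. Its value at $0$ has norm at most $\beta(C_{\tau}\sigma+\rho)\leq\rho/2$. Hence it has a unique fixed point $\xi(z)\in\mathbb{D}$, and this satisfies $\Pi\Phi_{i}(\phi(\xi(z)))=z$. Again by (\ref{eq:cone}), the map $\xi$ has Lipschitz constant $1/2$.

We claim that $\widehat\phi:=\Phi_{i}\circ\phi\circ\xi$ is a disc. The energy bound follows from statement~(2) of Proposition~\ref{prop:barrier}. By statement~(1) of the same proposition, $\widehat\phi(0)$ is within distance $\sigma$ of some $e'\in S_{\mu}$. By the previous step $e'\in K$, and the cone condition holds at $e'$.

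\step{Every disc meets the basin}

Let $\mathcal{B}'$ be the set of the values at time $k_{0}$ of the solutions with data in $\mathcal{B}(K)$. Starting from any disc $\phi_{0}$, we obtain discs $\phi_{i+1}=\Phi_{i}\circ\phi_{i}\circ\xi_{i}$. Since all maps $\xi_{i}$ have Lipschitz constant $1/2$, the limits
$$x_{i}:=\lim_{n\to+\infty}\xi_{i}\circ\ldots\circ\xi_{n}(0)$$
exist, and $x_{i}=\xi_{i}(x_{i+1})$. Thus $\phi_{i+1}(x_{i+1})=\Phi_{i}(\phi_{i}(x_{i}))$. By (\ref{eq:lin}), the solution with $U(k_{0})=\phi_{0}(x_{0})$ stays within distance $r_{0}$ of $K$ for $t\geq k_{0}$. Hence $\phi_{0}(x_{0})\in\mathcal{B}'$.

\step{The basin is locally a graph}

By statement~(4) of Proposition~\ref{prop:linear}, there is $\sigma'\in(0,\sigma)$ such that $x\mapsto Y+\Gamma_{e}x$ is a disc whenever $e\in K$, $\Pi Y=0$ and $\|Y-e\|<\sigma'$. In particular, the basin is nonempty. The open set
$$\mathcal{U}_{e}:=\{Y+\Gamma_{e}x:\ \Pi Y=0,\ \|Y-e\|<\sigma',\ \|x\|<\rho\}$$
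contains the open ball with center $e$ and radius $\sigma'/M$. By statement~(1) of the theorem we can reduce $\ep_{0}$ so that every solution with data in the basin eventually lies in the union of the sets $\mathcal{U}_{e}$, and eventually satisfies $E(t)>c_{\mu}-\eta$.

Consider such a solution with $E(k_{0})\leq c_{\mu}+\eta$. By statement~(2) of Proposition~\ref{prop:barrier}, $|E(k)-c_{\mu}|\leq\eta$ for all $k\geq k_{0}$. By statement~(3),
\begin{equation}
\|\Pi U(k)\|\leq\dist(U(k),S_{\mu})<\sigma\qquad\forall k\geq k_{0}.
\label{eq:stay}
\end{equation}
So for every $Y$ as above there is $x$, with $\|x\|<\sigma<\rho$, such that $Y+\Gamma_{e}x\in\mathcal{B}'$.

Now assume that two distinct points of $\mathcal{B}'\cap\mathcal{U}_{e}$ have their difference in $\mathcal{C}_{e}$. Let $U$ and $\widetilde U$ be the corresponding solutions, and let $Z_{i}$ be their difference at time $k_{0}+i\tau$. We set $e_{0}:=e$, and for $i\geq1$ we use (\ref{eq:stay}) to choose $e_{i}\in S_{\mu}$ within distance $\sigma$ of $U(k_{0}+i\tau)$.

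We claim that $e_{i}\in K$, that $Z_{i}\in\mathcal{C}_{e_{i}}$, and that both solutions lie in $\mathbb{B}_{e_{i}}$ at time $k_{0}+i\tau$. This is true for $i=0$. If it is true for $i$, then (\ref{eq:cone}) gives the first two properties for $i+1$. The third one follows because $\|Z_{i+1}\|\leq2M\|\Pi Z_{i+1}\|\leq4M\sigma\leq2M\rho$.

As a consequence $\|\Pi Z_{i}\|\geq2^{i}\|\Pi Z_{0}\|>0$ for every $i$, which contradicts (\ref{eq:stay}). Therefore any two points $Y+\Gamma_{e}x$ and $\widetilde Y+\Gamma_{e}\widetilde x$ of $\mathcal{B}'\cap\mathcal{U}_{e}$ satisfy $\alpha\|x-\widetilde x\|\leq\|Y-\widetilde Y\|$. This means that, in the coordinates $(Y,x)$, the set $\mathcal{B}'\cap\mathcal{U}_{e}$ is the graph of a Lipschitz map defined on a ball of $V_{+}\times H$.

\step{Conclusion}

Given a point of $\mathcal{B}(K)$, we can choose $k_{0}$ so large that the corresponding solution lies in some $\mathcal{U}_{e}$ at time $k_{0}$. The evolution from time $0$ to time $k_{0}$ is a smooth diffeomorphism of $\HH$ by Proposition~\ref{prop:wp}. Hence $\mathcal{B}(K)$ is a Lipschitz manifold of codimension $\dim V_{-}$.

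If $\mu=\min\Sigma_{\lambda}$, then $V_{-}=\{0\}$ and the basin is open. Otherwise it is locally closed with empty interior, and therefore nowhere dense.\qed

\subsection{Proof of Theorem~\ref{thm:count}}

\step{Statement (1), and sufficiency of (ii)}

If $\Sigma_{\lambda}$ is finite, then $\Eq$ has finitely many components, Theorem~\ref{thm:local} applies to each of them, and $\Omega(\ep)\to0$ as $\ep\to0$. For small $\ep_{f}$ the basins cover $\HH$ by Theorem~\ref{thm:alt}, and they are disjoint by the choice of $r_{0}$. Those with $\mu=\min\Sigma_{\lambda}$ are open, and the finitely many others are nowhere dense. This proves statement~(1).

Under (ii) the components are $2n+1$ points. By Theorem~\ref{thm:local}, each basin corresponds to exactly one asymptotic regime, and different basins to different regimes.

\step{Necessity of (ii)}

Let $\mu_{1},\ldots,\mu_{n}$ be distinct critical loads smaller than $\lambda$, not necessarily eigenvalues. We show that there are arbitrarily small constant forces with at least $n$ stationary solutions. Let us set
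$$p(s):=\prod_{j}(1-\mu_{j}s),\qquad p_{i}(s):=\prod_{j\neq i}(1-\mu_{j}s).$$
Since $p(0)=1$, on the spectrum of $T$ we have $p(s)\geq1-C's$ for some $C'$. By (\ref{eq:interp}) there is $\kappa'$ such that $(p(T)x,x)_{V}+\kappa'|x|^{2}\geq\frac12\|x\|^{2}$ on $V$. Let $x_{j}$ be a $(\mu_{j},\delta)$-vector, in the sense of section~\ref{sec:opt}, and let $y_{j}\in V$ be the solution to
$$B^{2}p(T)y_{j}+\kappa'y_{j}=\kappa'x_{j}.$$
Then $\|y_{j}-x_{j}\|\leq2\|p(T)x_{j}\|=O(\delta)$ as $\delta\to0$. For $(t_{1},\ldots,t_{n})\in\re^{n}$ we set
$$u_{i}:=p_{i}(T)\sum_{j}t_{j}y_{j},\qquad f:=\kappa'\sum_{j}t_{j}(x_{j}-y_{j})\in H,$$
so that $(B^{2}-\mu_{i}A)u_{i}=f$ for every $i$. The vectors $u_{i}$ are thus distinct stationary solutions, provided that
\begin{equation}
a(u_{i})=\lambda-\mu_{i}\qquad(i=1,\ldots,n).
\label{eq:system}
\end{equation}
The left-hand side is a quadratic form in $(t_{1},\ldots,t_{n})$, which tends to $p_{i}(1/\mu_{i})^{2}t_{i}^{2}$ as $\delta\to0$. The limit system has a solution with invertible Jacobian matrix. By the implicit function theorem, (\ref{eq:system}) has solutions that stay bounded as $\delta\to0$, and for these solutions $|f|=O(\delta)$.

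It follows that under (i) there are at most $N$ critical loads below $\lambda$. Being isolated, they are eigenvalues. A multiple one would give infinitely many stationary solutions with $f=0$, and so all of them are simple.\qed

\section{The concrete cases (proof of Proposition~\ref{prop:concrete})}\label{sec:concrete}

We have $D(B)=V$. By interpolation (see~\cite{LM}) and the extension property of Lipschitz domains,
$$D(B^{1/2})=[L^{2}(\mathcal{O}),V]_{1/2}\subseteq[L^{2}(\mathcal{O}),H^{2}(\mathcal{O})]_{1/2}=H^{1}(\mathcal{O}),$$
with continuous inclusion. Since $V$ is dense in $D(B^{1/2})$, this proves (\ref{hp:dom}). The embedding of $V$ into $H^{1}(\mathcal{O})$ is compact. Hence $T$ is compact, and $\Sigma_{\lambda}$ is finite for every $\lambda$.

For beams we take $(u,v)_{V}=\int_{0}^{1}u_{xx}v_{xx}\,dx$. With hinged ends, the critical loads are the simple eigenvalues $k^{2}\pi^{2}$.

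With clamped ends, the critical loads are computed in~\cite{GGH2}. To see that they are simple, let $\mu=b^{2}$ with $b>0$. The solutions to $u_{xxxx}+\mu u_{xx}=0$ with $u(0)=u_{x}(0)=0$ are spanned by $1-\cos(bx)$ and $\sin(bx)-bx$, and the second function does not vanish at $x=1$.

For the cantilever we take $V=\{u\in H^{2}((0,1)):u(0)=u_{x}(0)=0\}$. For smooth $u\in V$, and $v\in V$, integration by parts gives
$$(u,v)_{V}-m\,a(u,v)=\int_{0}^{1}(u_{xxxx}+mu_{xx})v\,dx+\big[u_{xx}v_{x}-(u_{xxx}+mu_{x})v\big]_{x=1}.$$
With $m=m(u)$, this shows that (\ref{eq:main}) is the weak form of (\ref{eq:beam}) with conditions (\ref{eq:cant}). In terms of $w:=u_{x}$, the equation $u=\mu Tu$ becomes $-w_{xx}=\mu w$ with $w(0)=w_{x}(1)=0$. Its eigenvalues are $(k-1/2)^{2}\pi^{2}$, and they are simple.\qed

\appendix
\section{Appendix (proof of Proposition~\ref{prop:wp})}

The map $\mathcal{F}(u):=m(u)Au$ is a continuous polynomial from $W$ to $W'$. It misses $H$ by half a power of $B$, and we recover this loss from half a derivative in time. We work in $[0,\tau]$ with $\tau\leq1$. Let $X:=C^{0}([0,\tau],V)\cap C^{1}([0,\tau],H)$. For a function $h$ with values in a Hilbert space $Y$ we set
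$$\{h\}_{Y}^{2}:=\int_{0}^{\tau}\!\!\int_{0}^{\tau}\frac{\|h(t)-h(s)\|_{Y}^{2}}{|t-s|^{2}}\,dt\,ds,\qquad
[h]_{Y}:=\{h\}_{Y}+\sup_{[0,\tau]}\|h\|_{Y}.$$

\step{Two scalar inequalities}

For real functions $h$, and for $b>0$ and $t\in[0,\tau]$, we claim that
\begin{gather}
b\,\{h\}_{\re}^{2}\leq2\int_{0}^{\tau}|h'|^{2}+8b^{2}\int_{0}^{\tau}|h|^{2},\label{eq:sc1}\\
\left|\int_{0}^{t}\exp(-ibs)h(s)\,ds\right|^{2}\leq\frac{4\pi}{b}\left(\tau\{h\}_{\re}^{2}+\int_{0}^{\tau}|h|^{2}\right).\label{eq:sc2}
\end{gather}

For (\ref{eq:sc1}) we bound $\int|h(s+\delta)-h(s)|^{2}ds$ by $\delta^{2}\int|h'|^{2}$ if $|\delta|\leq1/b$, and by $4\int|h|^{2}$ otherwise. Then we divide by $\delta^{2}$ and integrate in $\delta$.

For (\ref{eq:sc2}) we split $[0,t]$ into intervals $\Delta$ of length $2\pi/b$ and a shorter remainder. The remainder contributes at most $(2\pi/b)^{1/2}\|h\|_{L^{2}}$. On each $\Delta$ we can subtract the mean value of $h$, and hence
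$$\left|\int_{\Delta}\exp(-ibs)h(s)\,ds\right|\leq\iint_{\Delta^{2}}\frac{|h(s)-h(s')|}{|s-s'|}\leq|\Delta|\left(\iint_{\Delta^{2}}\frac{|h(s)-h(s')|^{2}}{|s-s'|^{2}}\right)^{1/2}.$$
By the Cauchy--Schwarz inequality, the sum of these terms is at most $(2\pi\tau/b)^{1/2}\{h\}_{\re}$.

\step{Local existence}

We represent $B$ as the multiplication by a function $b$ on an $L^{2}$ space, and we integrate the two inequalities over the underlying measure space. From (\ref{eq:sc1}) we obtain that $[u]_{W}\leq C\|u\|_{X}$.

Let $\mathcal{K}h$ be the solution to $y''+B^{2}y=h$ with null initial data. In this representation, $|y'(t)|^{2}+b^{2}|y(t)|^{2}$ is the left-hand side of (\ref{eq:sc2}). Hence $\mathcal{K}h\in X$ whenever $[h]_{W'}$ is finite, with continuity in time given by dominated convergence, and
$$\|\mathcal{K}h\|_{X}\leq C\tau^{1/2}[h]_{W'}.$$
We also have the classical bound $\|\mathcal{K}h\|_{X}\leq C\tau\sup|h|$, and the elementary bounds
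$$[Au]_{W'}\leq C[u]_{W},\qquad[a(u,v)Aw]_{W'}\leq C[u]_{W}[v]_{W}[w]_{W}.$$
Let $y_{0}$ be the solution to $y''+B^{2}y=0$ with data $U_{0}$. It follows that
$$u\mapsto y_{0}+\mathcal{K}\left(f-u'+\mathcal{F}(u)\right)$$
is a polynomial map on $X$, whose linear and cubic parts have norm at most $C\tau^{1/2}$. For $(U_{0},f)$ in a bounded set, and $\tau$ small accordingly, it maps a fixed ball into itself with Lipschitz constant $1/2$. Its fixed point is a solution. By the implicit function theorem it depends smoothly on $(U_{0},f)$, with bounded differentials.

\step{Uniqueness}

The difference $r$ of two solutions satisfies $r''+B^{2}r=h$, with $\|h\|_{W'}$ locally bounded by a multiple of $\|r\|_{W}+\|r'\|_{W'}$. The energy estimate in $W\times W'$ and Gronwall's lemma give uniqueness. This argument applies even to weak solutions for which $U$ is just locally bounded in $\HH$.

\step{Energy identity and conclusion}

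Let $\chi_{n}$ be the spectral projection of $B$ corresponding to $[0,n]$, and let $\mathcal{F}_{n}(u):=\chi_{n}\mathcal{F}(\chi_{n}u)$. The previous estimates hold for $\mathcal{F}_{n}$ uniformly in $n$, and produce approximate solutions $u_{n}$ in the same interval. Since $\mathcal{F}_{n}$ is the gradient of a smooth function on $H$, the classical energy identity applies. Thus $u_{n}$ satisfies (\ref{eq:E'}), with $a(\chi_{n}u_{n})$ in place of $a(u_{n})$ in the energy.

For our solution $u$ we have $[\mathcal{F}_{n}(u)-\mathcal{F}(u)]_{W'}\to0$, by dominated convergence and because the range of $u$ is compact in $W$. Since the contractions are uniform, $u_{n}\to u$ in $X$. Passing to the limit in the integrated identity we obtain (\ref{eq:E'}).

The sign of the damping played no role, and therefore the same construction works backward in time. Finally, (\ref{eq:E'}) and Gronwall's lemma bound $\|U\|$ on compact time intervals in terms of the data. So the local construction can be iterated, with a uniform number of steps for data in a bounded set.\qed

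\end{document}
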